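\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\mo}{\mathcal{O}}
\newcommand{\mi}{\mathcal{I}}
\newcommand{\mr}{\mathcal{R}}
\newcommand{\ts}{\mathsf{S}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\bz}{\mathbb{Z}}
\newcommand{\bq}{\mathbb{Q}}
\newcommand{\bc}{\mathbb{C}}
\newcommand{\pt}{\mathrm{pt}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title{Segre classes and small $k$-very ample linear systems on surfaces.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S$ be a projective surface with $b_2\geq 2$. We prove that at least $3n-2$ sections of a line bundle are needed to separate all subschemes of length $n$, unless $S$ is K3, abelian or bielliptic, or three explicit inequalities hold. This gives the sharp lower bound $\lfloor 5n/2\rfloor$ for $n\geq3$ when $K_S$ is not numerically trivial. In rank $r\geq 2$ we obtain the bound $(r+2)n-O(1)$ on every such surface other than those three types.
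\end{abstract}

\maketitle
\tableofcontents

\section{Introduction.}

\subsection{Higher order embeddings and Segre classes.}
Let $S$ be a smooth connected complex projective surface with canonical class $K$, and let $E$ be a vector bundle of rank $r$ on $S$. We say that a subspace $V\subset H^0(S,E)$ \emph{separates $n$ points} if $V\to H^0(E|_Z)$ is surjective for every subscheme $Z$ of length $n$. For $V=H^0(S,E)$ this means that $E$ is $(n-1)$-very ample \cite{BS}. For a line bundle and $n\geq2$ it means that $V$ embeds $S$ with no $n$-secant $(n-2)$-plane. We ask how small $V$ can be.

The condition says that $V$ generates the tautological bundle $E^{[n]}$, of rank $rn$, on the Hilbert scheme $S^{[n]}$, of dimension $2n$. So if $E$ is $(n-1)$-very ample, then $(r+2)n$ general sections suffice. For a line bundle the parameter count therefore predicts that $3n$ sections are needed.

This prediction can be far off. A general K3 surface of degree $4n-4$ is separated by $2n$ sections \cite{Kn}. For arbitrary surfaces, the lower bounds we know of in the literature are also of size $2n$. The bound $h^0\geq 2k$ is known even for $k$-spanned line bundles (doi:10.1007/BF02567075), and $k$-very ample line bundles of degree at most $4k+4$ are treated in \cite{BaS}. Finer results for $n=3$ are in \cite{Bau,DR}.

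If $V$ generates $E^{[n]}$, then $s(E^{[n]})=c(E^{[n]})^{-1}$ is the total Chern class of the kernel. Hence
\begin{equation}\label{van}
s_j(E^{[n]})=0\qquad\text{for } j>\dim V-rn .
\end{equation}
The top Segre classes form the series $\ts_E(z)=\sum_n z^n\int_{S^{[n]}}s(E^{[n]})$. For line bundles it is given by Lehn's formula.

\begin{thm}[\cite{Leh,MOP1,Voi,MOP2}]\label{lehn}
Let $H$ be a line bundle. Put $\Delta=1-6w+6w^2$ and $z=w(1-w)(1-2w)^4\Delta^{-3}$. Then
\[\ts_H(z)=(1-w)^a(1-2w)^b\Delta^{-c},\]
where $a=H.K-2K^2$, $b=(H-K)^2+3\chi(\mo_S)$ and $c=\chi(H)$.
\end{thm}

The series is now known in every rank, by work of Marian--Oprea--Pandharipande \cite{MOP3}, Yuan \cite{Yuan} (rank zero), G\"ottsche--Mellit \cite{GM} and Li--Liu--Shi \cite{LLS}. In \cite{Voi,MOP2,MOP3}, instances of (\ref{van}) on K3 surfaces and their blow-ups are used to determine the series. Oprea \cite{Op} uses the series to prove positivity of top Segre classes when there are many sections. Here we use it to find out when (\ref{van}) can hold on an arbitrary surface.

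\subsection{Results.}
The main theorem is the following.

\begin{thm}\label{main}
Let $b_2(S)\geq2$ and $n\geq 2$. Let $H$ be a line bundle, and suppose that $V\subset H^0(S,H)$ separates $n$ points and $\dim V\leq 3n-3$. Then $\dim V\geq\chi(H)$ and
\begin{equation}\label{in1}
(H-K)^2\geq 4n+1-3\chi(\mo_S).
\end{equation}
Moreover, either $S$ is a K3, abelian or bielliptic surface, or
\begin{equation}\label{in2}
H.K\geq 2K^2+n+1\qquad\text{and}\qquad K^2\geq\chi(\mo_S)-3 .
\end{equation}
\end{thm}

Thus, outside this numerical range, $n$-secant $(n-2)$-planes exist as soon as their expected dimension $3n-1-\dim V$ is at least two. Surfaces in $\p^3$, with $n=2$, show that $3n-3$ cannot be replaced by $3n-2$.

The theorem is a numerical converse to Reider's method \cite{BS}. For $M=H-K$, that method assumes $M^2\geq 4n+1$ and finds the obstructions among effective divisors $D$ with $D.(M-D)\leq n$. Inequality (\ref{in1}) is the first condition shifted by $3\chi(\mo_S)$. The first inequality of (\ref{in2}) reads $K.(M-K)>n$, and it is forced even when $K$ is not effective.

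\begin{coro}\label{cor}
Let $b_2(S)\geq 2$, and let $V\subset H^0(S,H)$ separate $n\geq2$ points.
\begin{enumerate}
\item If $K\not\equiv0$ and $n\geq3$, then $\dim V\geq\lfloor 5n/2\rfloor$. This bound is attained for every $n\geq3$.
\item If $K\not\equiv 0$ and $S$ is not birationally ruled, then $H^2\geq 6n-8$. The value $6n-6$ occurs for every odd $n\geq 3$.
\item If $H\equiv kK$ with $k\in\bz$, then $\dim V\geq 3n-2$.
\end{enumerate}
In particular, every surface with $p_g\geq1$ contains a subscheme of length $\lceil p_g/3\rceil+1$ which imposes dependent conditions on $|K|$.
\end{coro}

The last statement is the analogue for surfaces of the bound $\lceil g/2\rceil+1$ for the gonality of a curve of genus $g$.

\begin{proof}
If (\ref{in1}) and (\ref{in2}) hold, then
\begin{align}
2\chi(H)&=a+b+(K^2-\chi(\mo_S))\geq 5n-1,\label{five}\\
H^2&=2a+b+3(K^2-\chi(\mo_S))\geq 6n-6.\nonumber
\end{align}
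Since $3n-2\geq\lfloor 5n/2\rfloor$ for $n\geq 3$, the bound in (1) follows.

For (2) it remains to treat $\dim V\geq 3n-2$. As $H.K\geq0$, Clifford's theorem applies to $H$ on a smooth member of $|H|$. It gives $H^2\geq 2h^0(H)-4\geq 6n-8$. The examples for (1) and (2) are in Proposition \ref{ex}.

In (3) we have $K^2>0$, so $\chi(\mo_S)\geq1$. If $\dim V\leq 3n-3$, then Theorem \ref{main} gives
\[\chi(\mo_S)+\tbinom k2K^2=\chi(H)\leq 3n-3\leq 3(k-2)K^2-6 .\]
This is impossible, because $\binom k2-3(k-2)=\frac12(k-3)(k-4)\geq0$. The last statement is the case $H=K$, since $p_g\geq1$ implies $b_2\geq3$.
\end{proof}

In higher rank the parameter count is correct up to a term independent of $n$ and $E$.

\begin{thm}\label{high}
For each $r\geq2$ there is a constant $C_r$, depending only on $r$, with the following property. Let $b_2(S)\geq2$, let $E$ have rank $r$, and let $V\subset H^0(S,E)$ separate $n\geq2$ points. If $S$ is K3, abelian or bielliptic, then $\dim V\geq (r+1)n$. In all other cases
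\[\dim V\geq (r+2)n-\min\{2^{-r}n,\ \max(K^2,0)\}-C_r .\]
\end{thm}

The coefficient $r+2$ is optimal on every surface, by the count in \S1.1. We do not compute $C_r$. The hypothesis $b_2\geq 2$ excludes only $\p^2$ and the fake projective planes. It is needed in Theorem \ref{main}, as the Veronese surface shows. We do not treat the fake planes.

Finally, on regular surfaces the rational Segre classes give no further obstruction.

\begin{thm}\label{conv}
Let $b_1(S)=0$ and $n\geq1$, and let $H$ be any line bundle satisfying (\ref{in1}) and (\ref{in2}). Then $s_j(H^{[n]})=0$ in $H^*(S^{[n]},\bq)$ for all $j>\chi(H)-n$.
\end{thm}

For $\chi(H)=3n-1$ on a blown-up K3 surface, this is the vanishing of \cite{Voi,MOP2}.

\subsection{Notations \& Conventions.}
\begin{itemize}
\item We write $\chi=\chi(\mo_S)$, $c_i=c_i(E)$, $\rho=r+1$ and $m=r+2$. Always $r\geq1$.
\item Numerical equivalence is denoted by $\equiv$. A class in $H^{2j}$ has \emph{degree} $j$.
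\item Let $\mi_n$ be the ideal sheaf of the universal subscheme in $S^{[n]}\times S$. This subscheme, as a correspondence, defines $\mu:H^*(S,\bc)\to H^*(S^{[n]},\bc)$.
\item The coefficient of $z^n$ in a series $h$ is $[z^n]h$.
\end{itemize}

A single Segre number is an alternating sum, and its zeros are hard to control. We therefore pair the vanishing classes (\ref{van}) with products of classes $\mu(D)$ and $\mu(\pt)$, where $D$ may be transcendental. In rank one this kills five consecutive Taylor coefficients of a function whose coefficients obey a recursion of order four. The function must then be a polynomial, and the inequalities of Theorem \ref{main} record its exponents and its degree. In rank $r$ the same argument runs on a cover of $\p^1$ of degree $2^r$.

In \S2 we compute the Segre series with insertions. In \S3 we derive the vanishing relations and two lemmas which propagate them. Theorems \ref{main} and \ref{high} are proved in \S4, and \S5 deals with sharpness.

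\section{Segre series with insertions.}

Introduce variables $t$ and $y$ by
\[z=t(1+\rho t)^{\rho}=-y(1+\rho y)^{-m},\qquad y=-\frac t{1+\rho t}.\]
Let $f(x)=x^{-r}(1+x+\cdots+x^r)^2$. Let $\alpha_1,\dots,\alpha_r\in\bc[[y^{1/r}]]$ be the solutions of $f(x)=1/y$ which vanish at $y=0$. Their leading terms are the $r$-th roots of $y$. Put $P=(-1)^{r+1}y^{-1}\prod_i\alpha_i$.

\begin{thm}[\cite{EGL,MOP3,GM,LLS}]\label{known}
We have $\ts_E=A_0^{c_2}A_1^{c_1^2}A_2^{\chi}A_3^{c_1.K}A_4^{K^2}$, where the series $A_i\in1+z\bq[[z]]$ satisfy
\begin{align*}
A_0&=(1+\rho t)^{-\rho}(1+mt)^r,\qquad A_1=(1+\rho t)^{r/2}(1+mt)^{(1-r)/2},\\
A_2&=(1+\rho t)^{rm/2}(1+mt)^{(1-r^2)/2}(1+\rho mt)^{-1/2},\qquad A_3^2=(1+\rho y)/P,\\
A_4^8&=(1-\rho^2y)^3(1-y)^{r^2-1}P^{4r+2}\prod_{i,j}(1-\alpha_i\alpha_j)^2\prod_{i\neq j}(1-\alpha_i^\rho\alpha_j^\rho)^2 .
\end{align*}
\end{thm}

This is the Chern series of $-E$ in \cite{GM}. In terms of their series $B_3,B_4$ with parameter $\rho$, we have $A_3=B_3(1+\rho y)^{1/2}(1-y)^{\rho/2}$ and $A_4=B_4B_3^{1/2}$. The formula for $B_4$ was conjectured in \cite{GM} and is proved in the preprint \cite{LLS}.

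For $r=1$, Theorem \ref{known} is Theorem \ref{lehn}, with $\alpha_1=-w/(1-w)$. Only Theorem \ref{high} uses the case $r\geq2$.

Define
\begin{equation}\label{beta}
\beta=\frac1{1+\rho y}\Big(\frac r2-ry+\sum_{i=1}^r\varphi(\alpha_i)\Big),\qquad \varphi(x)=\frac{(x-1)(x^r-1)}{2(x^\rho-1)} .
\end{equation}
For $r=1$ substitution gives
\begin{equation}\label{tb}
t=w(1-w)/\Delta,\qquad \beta=w^2/\Delta .
\end{equation}

The universal series in the next proposition were introduced by G\"ottsche and Kool \cite{GK}. Formulas for them, in part conjectural, appear in \cite{GK,Go}. We derive what we need from Theorem \ref{known}.

\begin{prop}\label{ins}
Put $p=t+\frac{m\rho}2t^2$ and $q=t+\rho t^2$. For $D\in H^2(S,\bc)$ and $u\in\bc$,
\begin{multline*}
\sum_nz^n\int_{S^{[n]}}s(E^{[n]})\,e^{\mu(D)+u\mu(\pt)}\\
=\ts_E\cdot\exp\Big(up+\tfrac12D^2q-(c_1.D)t+(K.D)\beta\Big).
\end{multline*}
\end{prop}

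\begin{proof}
Let $\phi,\psi,\pi$ be the maps from the nested Hilbert scheme $S^{[n-1,n]}$ to $S^{[n-1]},S^{[n]},S$. Every cohomology class $\gamma$ satisfies $\psi^*\mu(\gamma)=\phi^*\mu(\gamma)+\pi^*\gamma$. So the recursion and the disjoint union argument of \cite{EGL} apply, whether or not $D$ is algebraic. They show that the left side equals
\[\ts_E\cdot\exp\big(uT+D^2Q+(c_1.D)R+(K.D)B\big)\]
for series $T,Q,R,B$ depending only on $r$. To find these, take $S$ toric, $E=H^{\oplus r}$ and $\gamma=D+u\,\pt$.

Let $\sum_n L_n(\epsilon_1,\epsilon_2)z^n$ be the logarithm of the equivariant series $\sum_n z^n\int_{(\bc^2)^{[n]}}s(\mo^{[n]})^r$. By localization, the $z^n$ coefficient of the logarithm of the equivariant series of $S$ is
\[\sum_{x}e^{n\gamma_x}(1+H_x)^{-mn}L_n\Big(\frac{\epsilon_{1,x}}{1+H_x},\frac{\epsilon_{2,x}}{1+H_x}\Big),\]
where $x$ runs over the fixed points and $\epsilon_{i,x}$ are the tangent weights. This sum is a power series in the equivariant parameters. Taking $H$ trivial and $\gamma$ equal to $u$ times the class of one fixed point, its coefficient of $u$ shows that $\epsilon_1\epsilon_2L_n$ is a power series. Write it as $f_n-k_n(\epsilon_1+\epsilon_2)+\cdots$.

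In the non-equivariant limit the sum becomes
\[\int_Se^{n\gamma}\Big(f_n(1+H)^{2-mn}+k_nK(1+H)^{1-mn}\Big)\]
plus a combination of $K^2$ and $c_2(S)$. Therefore
\[[z^n]T=nf_n,\quad [z^n]Q=\tfrac12n^2f_n,\quad [z^n]R=\tfrac{n(2-mn)}rf_n,\quad [z^n]B=nk_n .\]
Note that $A_0^{r(r-1)/2}A_1^{r^2}=(1+\rho t)^{r/2}$. Comparing the coefficients of $H^2$ and $H.K$ with Theorem \ref{known} gives
\begin{equation}\label{fk}
(mn-1)(mn-2)f_n=r[z^n]\log(1+\rho t),\qquad (1-mn)k_n=r[z^n]\log A_3 .
\end{equation}

By Lagrange inversion, $t_n:=[z^n]t=\frac1n(-\rho)^{n-1}\binom{mn-2}{n-1}$ and
\[[z^n]\log(1+\rho t)=\frac{mn-1}n\,t_n,\qquad [z^n]t^2=-\frac{2(n-1)}{\rho(mn-2)}\,t_n .\]
Hence $nf_n=rt_n/(mn-2)$, which gives $T=p$, $Q=q/2$ and $R=-t$.

By (\ref{fk}), $B$ is the unique power series with $B-mz\partial_zB=rz\partial_z\log A_3$. Write $B=G/(1+\rho y)$. Since $z\partial_z=\frac{y(1+\rho y)}{1-\rho^2y}\partial_y$, the equation becomes
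\begin{equation}\label{ode}
G-my\partial_yG=r(1+\rho y)\,y\partial_y\log A_3 .
\end{equation}
Put $\lambda=xf'/f$, so that $y\partial_y\log\alpha_i=-1/\lambda(\alpha_i)$. We have the identity
\begin{equation}\label{phi}
mx\varphi'+\lambda\varphi=\tfrac r2(1+\rho/f).
\end{equation}
To see it, set $x=e^{2\theta}$. Then $f=\sinh^2\rho\theta/\sinh^2\theta$ and
\[\varphi=\frac{\sinh\theta\sinh r\theta}{\sinh\rho\theta}=\frac1{\coth\theta+\coth r\theta}.\]
The left side of (\ref{phi}) is $\frac r2\varphi\cdot\big(\coth\theta+\coth r\theta+\rho(\coth r\theta-\coth\rho\theta)\big)$, which equals the right side.

By (\ref{phi}), for $G=\frac r2-ry+\sum\varphi(\alpha_i)$ both sides of (\ref{ode}) equal
\[\frac r2+r\rho y+\frac r2(1+\rho y)\sum_i\frac1{\lambda(\alpha_i)} .\]
So $B=\beta$.
\end{proof}

\section{Some vanishing relations.}

Throughout \S3 and \S4 we assume that $b_2(S)\geq2$ and that $V\subset H^0(S,E)$ separates $n\geq2$ points. Then $V$ embeds $S$ in a Grassmannian, so $c_1^2>0$. Put
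\[d=mn-1-\dim V,\qquad \omega=\ts_E\,\frac{dz}{z^{n+1}},\qquad I[h]=\Res_{z=0}h\,\omega .\]
We may assume $d\geq2$. This is the hypothesis of Theorem \ref{main}, and Theorem \ref{high} is clear for $d\leq1$.

Let $\mr_k$ be the span of the series $t^i\beta^j$ with $i+j\leq k$.

\begin{prop}\label{rel}
(1) If $c_1$ and $K$ are linearly independent in $H^2(S,\bq)$, then $I[\mr_d]=0$.

(2) If $K\equiv\kappa c_1$ with $\kappa\in\bq$, put $l=\kappa\beta-t$. Then $I[t^il^j]=0$ whenever $2\lceil i/2\rceil+j\leq d$.

In particular, $I[\mr_{d-1}]=0$ if $K\not\equiv0$, and $I[t^i]=0$ for $0\leq i\leq d$ if $K\equiv0$.
\end{prop}

\begin{proof}
By (\ref{van}), $s_j(E^{[n]})=0$ for $j\geq2n-d$. Note that $q=\frac2mp+\frac rmt$. So Proposition \ref{ins}, with $u'=u+D^2/m$, shows that
\begin{equation}\label{gen}
I\Big[\exp\Big(u'p+\frac r{2m}D^2\,t-(c_1.D)t+(K.D)\beta\Big)\Big]
\end{equation}
is a polynomial in $(u',D)$ with no terms of weight at most $d$. Here $u'$ has weight two and $D$ has weight one.

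(1) Set $u'=0$ and restrict $D$ to a plane on which $s_0=-c_1.D$ and $s_1=K.D$ are coordinates. Then $s_0'=s_0+\frac r{2m}D^2$ and $s_1$ are also coordinates at the origin. Hence all Taylor coefficients of $I[e^{s_0't+s_1\beta}]$ of order at most $d$ vanish.

(2) Since $c_1^2\neq0$ and $b_2\geq2$, there is $D_0\in H^2(S,\bc)$ with $D_0.c_1=0$ and $D_0^2\neq0$. Take $D=s_0D_0+s_1c_1/c_1^2$ and put $v=\frac r{2m}D^2$. Then (\ref{gen}) equals $I[e^{u'p+vt+s_1l}]$, and $u',v,s_1$ are algebraically independent of weights $2,2,1$. Hence $I[p^et^{e'}l^j]=0$ for $2e+2e'+j\leq d$. The products $p^et^{e'}$ with $e+e'\leq k$ span all polynomials in $t$ of degree at most $2k$. This proves (2).

The last assertion follows, because $\beta$ is a combination of $t$ and $l$ if $\kappa\neq0$, and $l=-t$ if $\kappa=0$.
\end{proof}

\begin{lemma}\label{rec}
Let $\Phi(x)=\prod_{i=1}^k(1-\lambda_ix)^{e_i}=\sum_j\Phi_jx^j$, with distinct nonzero $\lambda_i$ and with $\Phi_j=0$ for $j<0$. Suppose that $\Phi_j=0$ for $n-k'<j\leq n$, where $k'\geq k$. Then all $e_i$ are nonnegative integers and $\sum e_i\leq n-k'$.
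\end{lemma}

\begin{proof}
The product $\Phi'\cdot\prod(1-\lambda_ix)$ is $\Phi$ times a polynomial of degree less than $k$. So $(j+1)\Phi_{j+1}$ is a linear combination of $\Phi_j,\dots,\Phi_{j-k+1}$. By induction $\Phi_j=0$ for all $j>n-k'$.
\end{proof}

For higher rank we need a version of this lemma on a curve. Its degree bound must be independent of the exponents.

\begin{lemma}\label{curve}
Let $X$ be a smooth projective curve of genus $g$, let $\Sigma$ be a reduced divisor, and let $x_0\in\Sigma$. Let $\eta$ be a germ of a $1$-form at $x_0$ with a pole of order $n+1$. Assume that some power $\eta^{\otimes e}$, $e\geq1$, is a rational pluricanonical form with divisor supported on $\Sigma$. Let $G$ be a divisor supported on $\Sigma\setminus\{x_0\}$ with $\deg G\geq4g+\deg\Sigma$. Suppose that
\[\Res_{x_0}h\eta=0\qquad\text{for all }h\in H^0(X,\mo(G)).\]
Then $\eta$ is a rational form on $X$, and $\dv\eta\geq G-(n+1)x_0$.
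\end{lemma}

\begin{proof}
We show by induction on $k$ that the residue vanishes on $H^0(\mo(G+kx_0))$. Let $k\geq1$. The bundle $T_X(G-\Sigma+kx_0)$ has degree at least $2g$, so it has a section $\xi$ which does not vanish at $x_0$. Regard $\xi$ as a rational vector field, and put
\[h=\frac{d(\iota_\xi\eta)}{\eta}=\frac{\mathrm{Lie}_\xi(\eta^{\otimes e})}{e\,\eta^{\otimes e}} .\]
This is a rational function, and $\Res_{x_0}h\eta=0$.

In a local coordinate $s$ write $\xi=\xi_0\partial_s$ and $\eta=\eta_0\,ds$. Then $h=\xi_0'+\xi_0\eta_0'/\eta_0$. The function $\eta_0'/\eta_0$ has only simple poles, all on $\Sigma$. Hence $h\in H^0(\mo(G+kx_0))$. At $x_0$ we may normalize $\xi_0=s^{1-k}+\cdots$, and then $h=-(k+n)s^{-k}+\cdots$. So $h$ spans $H^0(\mo(G+kx_0))$ modulo $H^0(\mo(G+(k-1)x_0))$. This completes the induction.

Thus $\eta$ annihilates $H^0(X\setminus\{x_0\},\mo(G))$ under the residue pairing at $x_0$. By Serre duality this annihilator is $H^0(X\setminus\{x_0\},\Omega_X(-G))$.
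\end{proof}

\section{Proof of the main theorems.}

\subsection{The case $K\equiv0$.}
Here $r\geq1$ is arbitrary. Since $dz/z=\frac{1+\rho mt}{t(1+\rho t)}dt$, we have $\omega=\Phi\,dt/t^{n+1}$ with
\[\Phi=\ts_E\cdot(1+\rho t)^{-\rho n-1}(1+\rho mt).\]
By Theorem \ref{known}, $\Phi$ is a product of powers of $1+\rho t$, $1+mt$ and $1+\rho mt$. The exponents add up to $\chi(E)-\rho n$, and the last one is $1-\chi/2$.

Proposition \ref{rel} gives $\Phi_n=\cdots=\Phi_{n-d}=0$, and $d+1\geq3$. By Lemma \ref{rec}, $1-\chi/2$ is an integer. So $S$ is not an Enriques surface, and hence is K3, abelian or bielliptic. The lemma also gives $1-\chi/2\leq\chi(E)-\rho n\leq n-d-1$, that is,
\[\rho n+1-\chi/2\leq\chi(E)\leq\dim V .\]
As $\chi\leq2$, we get $\dim V\geq(r+1)n$. For $r=1$ we get $H^2+3\chi=2\chi(H)+\chi\geq4n+2$. This proves Theorems \ref{main} and \ref{high} when $K\equiv0$.

\subsection{Line bundles.}
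Let $E=H$ and $K\not\equiv0$. Since $dz/z=dw/\big(w(1-w)(1-2w)\Delta\big)$, Theorem \ref{lehn} gives
\begin{equation}\label{om}
\omega=(1-w)^{a-n-1}(1-2w)^{b-4n-1}\Delta^{3n-1-c}\,\frac{dw}{w^{n+1}} .
\end{equation}
By (\ref{tb}), the series $\Delta,t\Delta,\beta\Delta$ span the polynomials in $w$ of degree at most two. Therefore
\begin{equation}\label{rk}
\mr_k=\Delta^{-k}\cdot\{\text{polynomials in $w$ of degree at most }2k\}.
\end{equation}

\begin{lemma}\label{half}
We have $H\not\equiv2K$.
\end{lemma}

\begin{proof}
Suppose $H\equiv2K$, so that $a=0$. We have $1+2t=(1-2w)^2/\Delta$ and $1+6t=1/\Delta$. So $\omega=\Phi\,dt/t^{n+1}$, where $\Phi=(1+2t)^{e_1}(1+6t)^{e_2}$ for some $e_1,e_2$.

Proposition \ref{rel} gives $I[1]=I[t]=I[t^2]=I[\beta]=0$. By Lemma \ref{rec}, $\Phi$ is a polynomial of degree at most $n-3$. Since $2\beta=1+4t-\sqrt{(1+2t)(1+6t)}$, we obtain
\[\Res_{t=0}\ \Phi(t)\sqrt{(1+2t)(1+6t)}\ \frac{dt}{t^{n+1}}=0 .\]
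This form is holomorphic on the Riemann sphere away from $0$ and the segment $[-\frac12,-\frac16]$. So its residue at $0$ is a nonzero multiple of
\[\int_{-1/2}^{-1/6}\Phi(t)\,|(1+2t)(1+6t)|^{1/2}\,\frac{dt}{t^{n+1}} .\]
The integrand is real and has no zero in the open segment, a contradiction.
\end{proof}

\begin{lemma}\label{top}
We have $I[\mr_d]=0$.
\end{lemma}

\begin{proof}
By Proposition \ref{rel} and Lemma \ref{half}, we may assume $K\equiv\kappa H$ with $\kappa\in\bq\setminus\{0,\frac12\}$. Then $I$ vanishes on $\mr_{d-1}$, on $l^d$ and on $t^2l^{d-2}$.

By (\ref{rk}), evaluating $h/t^d$ at the two roots of $\Delta$ identifies $\mr_d/\mr_{d-1}$ with $\bc^2$. At these roots $l/t=2\kappa-1\pm\kappa\sqrt3$. These two numbers are nonzero and have different squares. So $l^d$ and $t^2l^{d-2}$ span $\mr_d/\mr_{d-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put
\[\Phi(w)=(1-w)^{a-n-1}(1-2w)^{b-4n-1}\Delta^{3n-1-c-d}.\]
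This is a product of powers of four distinct linear factors. By (\ref{om}), (\ref{rk}) and Lemma \ref{top}, the $2d+1\geq5$ coefficients $\Phi_n,\dots,\Phi_{n-2d}$ vanish. Lemma \ref{rec} gives
\[a\geq n+1,\qquad b\geq4n+1,\qquad c\leq3n-1-d=\dim V,\]
and $\deg\Phi\leq n-2d-1$. Since $a+b-2c=\chi-K^2$, we have $\deg\Phi=n-2d-4+\chi-K^2$. Hence $K^2\geq\chi-3$.
\end{proof}

\subsection{Higher rank.}
Let $r\geq2$ and $K\not\equiv0$. Let $F\subset\bc((y))$ be the field generated over $\bc(y)$ by the symmetric functions of $\alpha_1,\dots,\alpha_r$. It contains $t$, $\beta$ and all $A_i^8$. Let $X$ be its smooth projective model, of genus $g$. Let $x_0\in X$ be the point given by the inclusion $F\subset\bc((y))$.

\begin{lemma}\label{field}
The extension $F/\bc(y)$ has degree $2^r$ and is generated by $\beta$. Its conjugate embeddings are indexed by the subsets $J\subset\{1,\dots,r\}$, and are obtained by replacing $\alpha_i$ with $\alpha_i^{-1}$ for $i\in J$.
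\end{lemma}

\begin{proof}
The $\alpha_i^{\pm1}$ are the $2r$ solutions of $f(x)=1/y$. The monodromy group of $f$ is transitive on them and preserves the partition into inverse pairs.

On the unit circle $f=|1+\cdots+x^r|^2$ has $r$ zeros, with a maximum between any two consecutive ones. These exhaust the $2r$ critical points of $f$ in $\bc^*$, so all of them are simple. The only one with value $\rho^2$ is $x=1$. Hence the monodromy around $y=\rho^{-2}$ interchanges the members of one pair and fixes the other roots. By transitivity the group contains such a transposition for every pair. This gives the degree and the conjugates.

Note that $\varphi(1/x)=-\varphi(x)$. If two conjugates of $\beta$ were equal, a nonempty signed sum of distinct $\varphi(\alpha_i)$ would vanish. Applying one of the transpositions and subtracting, we would get $\varphi(\alpha_i)=0$ for some $i$, which is false.
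\end{proof}

Let $D_\infty$ be the polar divisor of $t$ on $X$. It has degree $2^r$. The functions $\varphi(\alpha_i)$ have poles only over $y=\infty$, where they are $O(y^{1/2})$. Also $(1+\rho y)^{-1}=1+\rho t$. So (\ref{beta}) shows that $\beta\in H^0(\mo(D_\infty))$.

By Lemma \ref{field}, $(1:t:\beta)$ maps $X$ birationally onto a plane curve. If $\Gamma\geq0$ is the conductor divisor of this map, then
\begin{equation}\label{cond}
H^0(X,\mo(kD_\infty-\Gamma))\subset\mr_k\qquad\text{for all }k\geq0 .
\end{equation}
The conjugate of $\beta$ indexed by $J$ takes the value $|J|$ at $y=0$. So $x_0$ is the only point with $t=\beta=0$. Since $t$ is a local parameter there, $x_0\notin\Gamma$.

Let $\Sigma$ be the union of the supports of $\Gamma$, $D_\infty$, $\dv z$, $\dv dz$ and the $\dv A_i^8$. The data $X,\Gamma,\Sigma$ depend only on $r$, and $\omega^{\otimes8}$ is rational with divisor supported on $\Sigma$.

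\begin{proof}[Proof of Theorem \ref{high}]
Put $G=(d-1)D_\infty-\Gamma$ and $\delta=\deg\Gamma$. If $\deg G<4g+\deg\Sigma$, then $d$ is bounded in terms of $r$ and we are done.

Otherwise Proposition \ref{rel}, (\ref{cond}) and Lemma \ref{curve} show that $\omega$ is a rational form on $X$ with
\begin{equation}\label{div}
\dv\omega\geq(d-1)D_\infty-\Gamma-(n+1)x_0 .
\end{equation}
Taking degrees, we find
\begin{equation}\label{b1}
2^r(d-1)\leq n+2g-1+\delta .
\end{equation}

To improve this we locate a zero of $\omega$. Let $v_j$ be the $y$-adic valuation of a conjugate with $|J|=j$. Each $\alpha_i$ has valuation $1/r$, so $v_j(P)=-2j/r$. For $i\neq k$ the leading term of $\alpha_i/\alpha_k$ is an $r$-th root of unity other than $1$. Hence $1-\alpha_i/\alpha_k$ and $1-(\alpha_i/\alpha_k)^\rho$ are units. Theorem \ref{known} now gives
\[v_j(A_3)=\frac jr,\qquad v_j(A_4)=-\frac{2j(4r+2)+4j^2+4\rho j(j-1)}{8r}=-\frac{j(mj+r)}{2r},\]
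while $A_0,A_1,A_2$ are units.

Let $x_1$ and $x_r$ be the points of $X$ over $y=0$ with $j=1$ and $j=r$. The local monodromy permutes the $\alpha_i$ cyclically, so their ramification indices are $r$ and $1$. Therefore
\begin{align*}
\ord_{x_1}\omega&=c_1.K-\tfrac12(m+r)K^2-rn-1,\\
\ord_{x_r}\omega&=c_1.K-\tfrac12(mr+r)K^2-n-1 .
\end{align*}
By (\ref{div}) we have $\ord_{x_1}\omega\geq-\delta$. Subtracting the two lines gives
\[\ord_{x_r}\omega\geq(r-1)n-\tfrac12m(r-1)K^2-\delta .\]
Use this bound at $x_r$ and (\ref{div}) at all other points, and take degrees again. We obtain
\begin{equation}\label{b2}
2^r(d-1)+(r-2)n\leq\tfrac12m(r-1)K^2+2g-1+2\delta .
\end{equation}
Since $\frac12m(r-1)\leq2^r$ and $\dim V=mn-1-d$, the theorem follows from (\ref{b1}) and (\ref{b2}).
\end{proof}

\section{Sharpness.}

\subsection{The extremal examples.}
The argument below is the one Voisin \cite{Voi} uses on blown-up K3 surfaces, following Lazarsfeld. We run it with the smallest possible number of sections.

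\begin{prop}\label{ex}
Let $n\geq3$. Put $\varepsilon=0$ for $n$ odd and $\varepsilon=1$ for $n$ even. Let $Y$ be a K3 surface with $\mathrm{Pic}(Y)=\bz L$, where $L$ is ample and $L^2=n^2+4n-5+\varepsilon$. Let $S$ be the blow-up of $Y$ at a point, with exceptional curve $C$. Then $H=L-(n-1)C$ is $(n-1)$-very ample, and
\[h^0(H)=\lfloor5n/2\rfloor,\qquad H^2=6n-6+\varepsilon .\]
\end{prop}

\begin{proof}
Put $M=H-K=L-nC$, so that $M^2=4n-5+\varepsilon$. We have $\chi(H)=\lfloor5n/2\rfloor$ and $h^2(H)=0$. So it suffices to show that $H^1(H\otimes I_Z)=0$ for every $Z$ of length at most $n$, including $Z=\emptyset$.

Suppose not, and take $Z$ minimal. Serre duality gives a nonsplit extension
\[0\to\mo_S\to W\to M\otimes I_Z\to0 .\]
By minimality $W$ is locally free. Riemann--Roch gives $\chi(W,W)=8+M^2-4\,\mathrm{length}(Z)\geq3$. Since $\hom(W,W)\leq\hom(W,W(C))=\mathrm{ext}^2(W,W)$, we get $\hom(W,W(C))\geq2$.

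The bundle on $Y$ which extends $W|_{S\setminus C}$ is therefore not simple, and so not slope stable. It has determinant $L$, so it contains $jL$ for some $j\geq1$. Thus $W$ has a saturated invertible subsheaf $N$ with $N.L\geq L^2$.

The sheaf $N$ has no nonzero map to $\mo_S$, so it maps nontrivially to $M\otimes I_Z$. Hence $M-N$ is effective, which forces $N=M-kC$ with $k\geq0$. Then
\[n\geq c_2(W)\geq N.(M-N)=k(n+k),\]
so $k=0$. It follows that $Z=\emptyset$ and the extension splits, a contradiction.
\end{proof}

\subsection{Vanishing in the exceptional range.}
\begin{proof}[Proof of Theorem \ref{conv}]
Put $e_k=3k-1-\chi(H)$. We show by induction on $0\leq k\leq n$ that
\[\int_{S^{[k]}}s(H^{[k]})\,\Theta=0\qquad\text{for every class $\Theta$ of degree at most }e_k .\]
The case $k=n$ is the theorem, by Poincar\'e duality. By (\ref{five}) we have $e_0<0$, so there is nothing to prove for $k=0$. Let $k\geq1$ and $e_k\geq0$.

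First let $\Theta$ be a product of classes $\mu(D)$ and $\mu(\pt)$. By Proposition \ref{ins} the integral is $[z^k]h\ts_H$ for some $h\in\mr_{e_k}$. Apply (\ref{om}) and (\ref{rk}) with $k$ in place of $n$, and note that $a\geq k+1$ and $b\geq4k+1$. The integral is then the coefficient of $w^k$ in a polynomial of degree at most $k-4+\chi-K^2\leq k-1$. So it vanishes.

For the general case, let $\phi,\psi,\pi$ be the maps from $S^{[k-1,k]}$ to $S^{[k-1]},S^{[k]},S$. Let $v$ be the first Chern class of the kernel of $\psi^*H^{[k]}\to\phi^*H^{[k-1]}$. Put $\tau_i(\gamma)=\psi_*(v^i\pi^*\gamma)$, so that $\tau_0=\mu$.

The map $(\psi,\pi)$ identifies $S^{[k-1,k]}$ with $\p(\mathcal{E}xt^1(\mi_k,K))$ over $S^{[k]}\times S$ \cite{ES}. So it pushes $(v-\pi^*H)^i$ forward to $\pm c_{i+2}(\mi_k\otimes K^{-1})$. Hence the $\tau_i(\gamma)$ generate the same ring as the K\"unneth components of $\mathrm{ch}(\mi_k)$. By \cite{LQW} this is the whole cohomology ring of $S^{[k]}$.

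Since $(1+v)\psi^*s(H^{[k]})=\phi^*s(H^{[k-1]})$, we have
\[\int_{S^{[k]}}s(H^{[k]})\big(\tau_i(\gamma)+\tau_{i+1}(\gamma)\big)\Theta'=\int_{S^{[k-1]}}s(H^{[k-1]})\,\phi_*\big(v^i\,\pi^*\gamma\,\psi^*\Theta'\big).\]
Suppose that $\tau_{i+1}(\gamma)\Theta'$ has degree at most $e_k$. Then the class $\phi_*(\cdots)$ has degree at most $e_k-3=e_{k-1}$, so the right side vanishes by induction. We may therefore replace a factor $\tau_{i+1}(\gamma)$ of $\Theta$ by $-\tau_i(\gamma)$ without changing the integral.

Repeating this, we reach a product of classes $\mu(\gamma)$ of degree at most $e_k$. As $b_1(S)=0$ and $\mu(1)=k$, this is the case already treated.
\end{proof}

\end{document}
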